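\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}

\begin{document}

\title[Prescribed Assouad-like dimensions]{A short construction of Cantor sets with prescribed intermediate Assouad-like dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a, Hare and Mendivil showed that the $\Phi$-dimensions of a central
Cantor set can be made to follow a given continuous monotone function along a
well-separated family of dimension functions. They deduced that these
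dimensions can fill the interval between the quasi-Assouad and Assouad
dimensions. We give a short, self-contained proof of both results, for the upper
and the lower dimensions. A single formula replaces the inductive construction,
and a single density estimate replaces the case analysis. Continuity of the
prescribed function is not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The upper and lower Assouad dimensions \cite{A,L} record the most extreme growth
of the local covering numbers of a set between two scales. The quasi-Assouad
dimensions \cite{CDW,LX} do the same for scales that are far apart. Following a
suggestion of Fraser and Yu \cite{FY}, Garc\'{\i}a, Hare and Mendivil \cite{GHM}
developed the $\Phi$-dimensions, in which a function $\Phi$ specifies how far
apart the two scales must be.

Their central construction shows that this produces a continuum of different
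dimensions. Given dimension functions $\Phi_p$, $0<p<1$, with $\Phi_p\gg\Phi_q$
for $p>q$, they build one central Cantor set whose $\Phi_p$-dimension is a
prescribed continuous monotone function of $p$. This is \cite[Theorem 3.9]{GHM}
(Theorem 3.7 in the arXiv numbering). The purpose of this note is to give a
simpler proof of that theorem and of its corollary on intervals of dimensions.

The closest later work is by Banaji, Rutar and Troscheit \cite{BRT}. They prove
that, for a bounded doubling space, every number greater than the upper box
dimension and at most the Assouad dimension is the upper $\Phi$-dimension for
some $\Phi$. They also show that the upper dimensions of a given subset of
$\mathbb{R}^n$, along suitably ordered families of dimension functions, are
shared by a homogeneous Moran set. Both results start from a given set rather
than from prescribed values, and neither treats the lower dimensions. We do not
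rely on any result of \cite{BRT} or \cite{GHM}.

\subsection{Summary of the main results}

Theorem \ref{continuum} is the theorem of Garc\'{\i}a, Hare and Mendivil, with
the continuity assumption on the prescribed function $d$ removed. Corollary
\ref{interval} gives a set whose dimensions fill $[\dim_{qA}E,\dim_AE]$.

We keep the basic idea of \cite{GHM}. For a countable dense set of parameters
$p$, the set is made to look $d(p)$-dimensional on infinitely many ranges of
scales just long enough for $\Phi_p$ to detect, and monotonicity takes care of
the other parameters. The difficulty is to show that the ranges serving one
parameter do not disturb another. Our argument differs as follows.

\begin{enumerate}
\item In \cite{GHM} the ranges are inserted inductively, and are separated by
long runs of a dissection ratio smaller than all the prescribed ones. A case
analysis shows that these runs cancel every unwanted contribution. We use no
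cancellation and no separation. The ranges are superimposed by taking a maximum,
as in the proof of Urysohn's lemma, and may overlap arbitrarily. The scales at
which the set is thicker than $d(q)$ are then too rare for $\Phi_q$ to detect,
by a union bound. See Lemma \ref{negligible}.

\smallskip

\item We describe the Cantor set by a function of the scale rather than of the
step of the construction. This avoids the depth functions of \cite{GHM}, which
depend on the set being built. The device is not new: it is used by Banaji and
Rutar \cite{BR} and by Rutar \cite{R}, and our function is the derivative of a
branching function, as in \cite{OR}. The resulting formula, Proposition
\ref{formula}, is a variant of those in \cite{BRT,GHM}. We include its proof.

\smallskip

\item Since no extra small ratio is present, Corollary \ref{interval} follows
directly from the theorem, and the lower dimensions follow from the upper ones by
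a reflection. In \cite{GHM} the first requires a modified construction, and the
second is stated without a separate proof.
\end{enumerate}

\section{Basic properties of the $\Phi$-dimensions}

\subsection{Definitions}

Throughout, $E$ is a non-empty compact subset of $\mathbb{R}$, balls $B(z,R)$ are
closed, and $N_r(A)$ is the smallest number of balls of radius $r$ needed to
cover $A$. Lebesgue measure is written $|\cdot|$. The words increasing and
decreasing are meant in the weak sense.

\begin{definition}[\cite{GHM}]
A \textbf{dimension function} is a map $\Phi:(0,1)\to[0,\infty)$ for which
$x^{1+\Phi(x)}$ is an increasing function of $x$. The \textbf{upper
$\Phi$-dimension} $\udim_\Phi E$ is the infimum of those $\gamma$ for which there
are $c_1,c_2>0$ with
\[
N_r(B(z,R)\cap E)\le c_2(R/r)^\gamma
\quad\text{for all } z\in E,\ 0<R<c_1,\ 0<r\le R^{1+\Phi(R)}.
\]
The \textbf{lower $\Phi$-dimension} $\ldim_\Phi E$ is the supremum of those
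$\gamma$ for which the same holds with the inequality for $N_r$ reversed.
\end{definition}

Taking $\Phi=0$ gives the Assouad dimensions $\dim_AE$ and $\dim_LE$. Taking
$\Phi$ to be a constant $\delta>0$ and letting $\delta\to0$ gives the
quasi-Assouad dimensions $\dim_{qA}E$ and $\dim_{qL}E$. A larger function admits
fewer pairs of scales, so
\begin{equation}\label{monotone}
\udim_\Psi E\le\udim_\Phi E\quad\text{and}\quad\ldim_\Psi E\ge\ldim_\Phi E
\qquad\text{if }\Phi\le\Psi\text{ near }0.
\end{equation}
In particular, if $\Phi(x)\to0$ as $x\to0$, then
\begin{equation}\label{chain}
\dim_LE\le\ldim_\Phi E\le\dim_{qL}E\le\dim_{qA}E\le\udim_\Phi E\le\dim_AE.
\end{equation}

\subsection{Windows and negligible sets}

We measure scales logarithmically, writing $R=2^{-u}$ and $r=2^{-v}$.

\begin{notation}
The \textbf{width} of a dimension function $\Phi$ is $w(t)=t\,\Phi(2^{-t})$,
$t>0$. A \textbf{$\Phi$-window} is an interval $W=[u,v]$ with $0<u<v$ and
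$|W|\ge w(u)$. We write $W\to\infty$ to mean $u\to\infty$. A measurable set
$A\subseteq[0,\infty)$ is \textbf{$\Phi$-negligible} if $|A\cap W|/|W|\to0$ as
$W\to\infty$ through $\Phi$-windows.
\end{notation}

The condition $r\le R^{1+\Phi(R)}$ is exactly $|W|\ge w(u)$, and the definition
of a dimension function says that $t+w(t)$ is increasing. Adding a bounded set to
a negligible set leaves it negligible.

\begin{lemma}\label{negligible}
Let $\Phi$ be a dimension function that decreases to $0$ as $x\to0$, and let $w$
be its width. For any positive numbers $T_j$, the union of the intervals
\[
J_j=[T_j,\ T_j+2^{-j}w(T_j)],\qquad j\ge1,
\]
is $\Phi$-negligible.
\end{lemma}

\begin{proof}
Let $W=[u,v]$ be a $\Phi$-window with $\Phi(2^{-u})\le1$. We claim that
$w(T_j)\le2|W|$ whenever $W$ meets $J_j$. If $T_j\le u$, this holds because
\[
v\ge u+w(u)\ge T_j+w(T_j)\quad\text{and}\quad u\le T_j+\tfrac12w(T_j).
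\]
Otherwise $u<T_j\le v$, and then
\[
w(T_j)\le v\,\Phi(2^{-u})=w(u)+|W|\,\Phi(2^{-u})\le2|W|.
\]
Now fix $k$. For large $u$ the window misses $J_1,\dots,J_k$, so
\[
\Bigl|W\cap\bigcup_jJ_j\Bigr|\le\sum_{j>k}2^{-j}\cdot2|W|=2^{1-k}|W|.\qedhere
\]
\end{proof}

\section{Cantor sets with prescribed $\Phi$-dimensions}

\subsection{$\Phi$-dimensions of Cantor sets}

Let $s_0=1$ and $0<s_{n+1}<s_n/2$. Begin with $[0,1]$, and at step $n+1$ replace
each interval of step $n$ by the two closed intervals of length $s_{n+1}$ at its
ends. The points that survive all steps form the \textbf{central Cantor set} with
ratios of dissection $s_{n+1}/s_n$.

Fix $0<\alpha<\beta<1$. A \textbf{profile} is a measurable function
$\sigma:[0,\infty)\to[\alpha,\beta]$. It determines numbers $t_n$ and $s_n$ by
\[
\int_0^{t_n}\sigma=n,\qquad s_n=2^{-t_n}.
\]
The ratios $s_{n+1}/s_n$ lie in $[2^{-1/\alpha},2^{-1/\beta}]\subseteq(0,1/2)$,
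so they define a central Cantor set $E_\sigma$. One may think of $\sigma(t)$ as
its dimension at scale $2^{-t}$. We write $\sigma_W=|W|^{-1}\int_W\sigma$ for the
mean of $\sigma$ over $W$.

\begin{proposition}\label{formula}
For every profile $\sigma$ we have
$\alpha\le\dim_LE_\sigma\le\dim_AE_\sigma\le\beta$. If $\Phi$ is a dimension
function with $|\log x|\,\Phi(x)\to\infty$ as $x\to0$, then
\[
\udim_\Phi E_\sigma=\limsup_{W\to\infty}\sigma_W
\quad\text{and}\quad
\ldim_\Phi E_\sigma=\liminf_{W\to\infty}\sigma_W,
\]
where $W$ runs through the $\Phi$-windows.
\end{proposition}

\begin{proof}
Let $z\in E_\sigma$, $R=2^{-u}$ and $r=2^{-v}$, where $0<u\le v$, and put
$N=N_r(B(z,R)\cap E_\sigma)$. Let $n$ and $m$ be the integer parts of
$\int_0^u\sigma$ and $\int_0^v\sigma$, so that $s_{n+1}<R\le s_n$ and
$s_{m+1}<r\le s_m$.

A ball of radius at most $s_k$ meets at most three intervals of step $k$. Hence
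$B(z,R)$ meets at most $6\cdot2^{m-n}$ intervals of step $m+1$, and each of these
is shorter than $r$. On the other hand, $B(z,R)$ contains an interval of step
$n+1$, and with it $2^{m-n}$ intervals of step $m+1$. All of these meet
$E_\sigma$, and a ball of radius $r$ meets at most six of them. Thus
$2^{m-n}/6\le N\le6\cdot2^{m-n}$, which gives
\begin{equation}\label{count}
\Bigl|\log_2N-\int_u^v\sigma\Bigr|\le4.
\end{equation}

Since $\log_2(R/r)=v-u$, the first assertion follows. By \eqref{count}, a number
$\gamma$ is admissible in the definition of $\udim_\Phi E_\sigma$ exactly when
$(\sigma_W-\gamma)|W|$ stays bounded above as $W\to\infty$. As
$|W|\ge w(u)\to\infty$, this is true for $\gamma>\limsup\sigma_W$ and false for
$\gamma<\limsup\sigma_W$. For $\ldim_\Phi E_\sigma$ the same quantity must stay
bounded below, which gives the $\liminf$.
\end{proof}

\subsection{Continuum of $\Phi$-dimensions}

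We can now prove the main result. Note that the monotonicity required of $d$ is
forced by \eqref{monotone}.

\begin{theorem}\label{continuum}
Let $\Phi_p$, $p\in(0,1)$, be dimension functions such that, as $x\to0$,
\[
\Phi_p(x)\downarrow0,\qquad|\log x|\,\Phi_p(x)\to\infty,\qquad
\Phi_p(x)/\Phi_q(x)\to0\ \text{ for }p<q.
\]
Let $0<\alpha<\beta<1$ and $d:(0,1)\to[\alpha,\beta]$.

(i) If $d$ is decreasing, there is a central Cantor set $E$ with
$\udim_{\Phi_p}E=d(p)$ for all $p\in(0,1)$.

(ii) If $d$ is increasing, there is a central Cantor set $E$ with
$\ldim_{\Phi_p}E=d(p)$ for all $p\in(0,1)$.

In both cases $E$ can be chosen with $\alpha\le\dim_LE\le\dim_AE\le\beta$.
\end{theorem}

\begin{proof}
(i) Let $w_p$ be the width of $\Phi_p$. Choose finite sets
$Q_1\subseteq Q_2\subseteq\cdots\subseteq(0,1)$ whose union $Q$ is dense and
contains the countably many discontinuities of $d$.

\smallskip

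\textbf{Construction of the Cantor set:}
For each $j$, take any $T_j\ge j$ so large that
\begin{equation}\label{choice}
w_p(T_j)\le2^{-j}w_q(T_j)\quad\text{for all }p<q\text{ in }Q_j.
\end{equation}
Put $I_{j,p}=[T_j,\ T_j+w_p(T_j)]$ and
\[
\sigma(t)=\max\bigl(\{\alpha\}\cup
\{d(p):\ j\ge1,\ p\in Q_j,\ t\in I_{j,p}\}\bigr).
\]
A bounded set meets only finitely many of these intervals, so $\sigma$ is a step
function with values in $[\alpha,\beta]$. Let $E=E_\sigma$.

\smallskip

\textbf{Verification of the $\Phi$-dimensions:}
First let $q\in Q$, say $q\in Q_k$. For every $j\ge k$, the interval $I_{j,q}$ is
a $\Phi_q$-window on which $\sigma\ge d(q)$. By Proposition \ref{formula},
$\udim_{\Phi_q}E\ge d(q)$.

For the opposite inequality, let $A=\{t:\sigma(t)>d(q)\}$. As $d$ is decreasing,
each point of $A$ lies in some $I_{j,p}$ with $p\in Q_j$ and $p<q$. The intervals
with $j<k$ make up a bounded set, while for $j\ge k$ condition \eqref{choice}
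gives
\[
I_{j,p}\subseteq[T_j,\ T_j+2^{-j}w_q(T_j)].
\]
So $A$ is $\Phi_q$-negligible by Lemma \ref{negligible}. Since
$\sigma_W\le d(q)+|A\cap W|/|W|$, Proposition \ref{formula} gives
$\udim_{\Phi_q}E\le d(q)$.

If $q\notin Q$, then $d(p')\le\udim_{\Phi_q}E\le d(p)$ for all $p,p'\in Q$ with
$p<q<p'$, by \eqref{monotone}. As $d$ is continuous at $q$, letting $p,p'\to q$
proves (i).

\smallskip

(ii) Let $\sigma$ be the profile constructed in (i) for the decreasing function
$\alpha+\beta-d$. Then $\tau=\alpha+\beta-\sigma$ is also a profile. Taking
limits through $\Phi_p$-windows, we obtain
\[
\ldim_{\Phi_p}E_\tau=\alpha+\beta-\limsup_{W\to\infty}\sigma_W
=\alpha+\beta-\udim_{\Phi_p}E_\sigma=d(p).
\]
The bounds on $\dim_LE$ and $\dim_AE$ are part of Proposition \ref{formula}.
\end{proof}

\begin{corollary}\label{interval}
For any $0<\alpha<\beta<1$ there are central Cantor sets $E,F\subseteq[0,1]$ such
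that, with $\Phi$ ranging over the dimension functions that tend to $0$ at $0$,
\begin{align*}
\{\udim_\Phi E:\Phi\to0\}&=[\alpha,\beta]=[\dim_{qA}E,\dim_AE],\\
\{\ldim_\Phi F:\Phi\to0\}&=[\alpha,\beta]=[\dim_LF,\dim_{qL}F].
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{continuum}(i) to $\Phi_p(x)=|\log x|^{p-1}$, whose width is a
constant multiple of $t^p$, and to any decreasing $d$ that maps $(0,1)$ onto the
closed interval $[\alpha,\beta]$. By \eqref{chain},
\[
[\alpha,\beta]\subseteq\{\udim_\Phi E:\Phi\to0\}
\subseteq[\dim_{qA}E,\dim_AE]\subseteq[\dim_LE,\dim_AE]\subseteq[\alpha,\beta].
\]
The set $F$ is obtained in the same way from part (ii).
\end{proof}

\begin{remark}
Like the sets constructed in \cite[Section 3.3]{GHM}, ours are specified by their
ratios of dissection. In \cite[Section 3.1]{GHM}, Cantor sets are introduced
through gap sequences that are decreasing and doubling. These two properties can
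also be arranged, without changing any dimension.

To do so, replace $\sigma$ by the profile
$\tilde\sigma(t)=L^{-1}\int_t^{t+L}\sigma$. This alters the integral over any
interval by at most $L$, so by \eqref{count} all $\Phi$-dimensions are preserved.
By the mean value theorem, the ratio of $E_{\tilde\sigma}$ at step $n$ is
$\rho_n=2^{-1/\tilde\sigma(\xi_n)}$, where $|\xi_{n+1}-\xi_n|\le2/\alpha$. As
$\tilde\sigma$ is $(1/L)$-Lipschitz, $\rho_{n+1}-\rho_n=O(1/L)$, with constants
depending only on $\alpha$ and $\beta$. The gap length at step $n+1$, divided by
that at step $n$, is therefore
\[
\rho_n\,\frac{1-2\rho_{n+1}}{1-2\rho_n}=\rho_n+O(1/L).
\]
For large $L$ these quotients lie in a compact subinterval of $(0,1)$, so the gap
sequence is decreasing and doubling.
\end{remark}

\end{document}
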